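\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{New lower bounds for the VC dimension and the topology of sigmoid networks of fixed depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the VC dimension of sigmoid networks of fixed depth with $W$ parameters is not $O(W\ln W)$. With four hidden layers and Boolean inputs it can be as large as $c\,W\ln W\,(\ln\ln W)^{1/4}$. This separates the sigmoid from all piecewise polynomial activations at fixed depth. We also show that, for fixed depth and input dimension, the number of connected components of the decision boundary is not bounded by any polynomial in the width. The same holds for the fibres of its Gauss map and for the volume of its thin tubes divided by their radius. The proofs use a recent counterexample to the real $\tau$-conjecture, together with a method for reading many independent bits from a real-rooted polynomial. By the same method, an upper bound $o(W(\ln W/\ln\ln W)^2)$ for four hidden layers would imply $\mathrm{VP}\neq\mathrm{VNP}$ over $\R$.
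\end{abstract}

\tableofcontents

\section{Introduction}

A network of threshold units with $W$ parameters has Vapnik--Chervonenkis (VC) dimension $O(W\ln W)$, see~\cite{BH}. Maass~\cite{Maa} and Sakurai~\cite{Sak} showed that this order is reached at fixed depth. Their lower bound passes to the standard sigmoid $\sigma(u)=1/(1+e^{-u})$, since a threshold is a limit of sigmoids.

Upper bounds for the sigmoid are harder, because a sigmoid network computes a transcendental function of its parameters. Finiteness is due to Macintyre and Sontag~\cite{MS}. Using Khovanski{\u\i}'s theory of fewnomials~\cite{Kho}, Karpinski and Macintyre~\cite{KM} obtained the bound
\[
O(W^2U^2)
\]
for networks with $U$ units. Koiran and Sontag~\cite{KS} constructed sigmoid networks of VC dimension $\Omega(W^2)$, but the depth of these networks grows with $W$.

For piecewise polynomial activations the role of the depth $L$ is much better understood. Bartlett, Maiorov and Meir~\cite{BMM} proved the upper bound
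\[
O(WL\ln W+WL^2),
\]
and Bartlett, Harvey, Liaw and Mehrabian~\cite{BHLM} obtained the nearly matching bounds $\Omega(WL\ln(W/L))$ and $O(WL\ln W)$ for the ReLU. At fixed depth, all these activations thus obey the same upper bound as thresholds. So does the sigmoid when there is one hidden layer and the inputs are bounded integers, by a result of Bartlett and Williamson~\cite{BW}. This leaves the question whether the VC dimension of sigmoid networks of any fixed depth is $O(W\ln W)$. To our knowledge, no lower bound better than the one inherited from thresholds was available. We refer to~\cite[Chapter 8]{AB} for an account of the earlier results.

There is a parallel question about the decision boundary, that is, the zero set of the network. The bounds for its Betti numbers which come from Khovanski{\u\i}'s theorem contain the factor $2^{h(h-1)/2}$, where $h$ is the number of hidden units, see Bianchini and Scarselli~\cite{BS}. Recently, Lezeau and Lotz~\cite{LL} estimated the volume of tubes around this boundary. For one hidden layer with rational weights their bound is polynomial in the width, and depends on the weights through a \emph{lattice constant}. Their Conjecture~4.11 asks for bounds polynomial in the widths when the input dimension, the depth and the lattice constant are fixed.

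\subsubsection*{Our results}

We answer both questions negatively. Let $\VC_\sigma(W,L)$ be the largest VC dimension of a network with activation $\sigma$, at most $W$ parameters and at most $L$ hidden layers. In the first two statements, $\sigma$ is the standard sigmoid and $c>0$ is an absolute constant.

\begin{theo*}[Theorem~\ref{thm:vc}]
For $W$ large enough and $4\le L\le W^{1/4}$, we have
\[
\VC_\sigma(W,L)\ \ge\ c\,WL\,\ln W\,(\ln\ln W)^{1/4}.
\]
In particular, $\VC_\sigma(W,4)$ is not $O(W\ln W)$.
\end{theo*}

The shattered set consists of Boolean vectors. The result also holds for $\tanh$, softplus, ELU, SiLU and GELU, see Definition~\ref{de:adm}.

\begin{theo*}[Theorem~\ref{thm:top}]
Let $n\ge1$ and $L\ge4$. For $w$ large enough there is a sigmoid network with $n$ inputs and at most $L$ hidden layers of width at most $w$, whose first-layer weights lie in $\{0,\pm1\}$, and whose zero set is a compact smooth hypersurface with at least
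\[
w^{\,cL(\ln\ln w)^{1/4}}
\]
connected components.
\end{theo*}

The theorem gives similar lower bounds for the Gauss map and for tube volumes. It disproves the conjecture of Lezeau and Lotz, with the lattice constant understood as that of the first layer. The weights of our later layers are very large, and we make no claim about networks whose weights are bounded in every layer.

Both theorems rely on the recent preprint~\cite{Tau}, which disproves Koiran's real $\tau$-conjecture~\cite{Koi}. It provides real-rooted polynomials of large degree $D$ which are short sums of products of sparse polynomials (Theorem~\ref{thm:tau}). Three hidden layers can approximate such an expression, and this is essentially enough for the second theorem. The first theorem needs more, because many zeros do not by themselves shatter anything, and we use no information on the position of the roots. The main step is Proposition~\ref{prop:bits}: from \emph{any} polynomial of degree $D$ with only positive roots, we obtain about $\ln D$ polynomials which take all sign patterns and whose expressions are only polynomially longer. They come from evaluation along random rays of the complex plane.

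We do not determine the order of $\VC_\sigma(W,4)$, and the case of at most three hidden layers remains open. Our last result, which is independent of~\cite{Tau}, shows that an upper bound close to our lower bound would be hard to prove.

\begin{theo*}[Theorem~\ref{thm:vp}]
If $\VC_\sigma(W,4)=o\big(W(\ln W/\ln\ln W)^2\big)$, then $\mathrm{VP}\neq\mathrm{VNP}$ over $\R$.
\end{theo*}

\subsubsection*{Warm-up: widely separated roots}

The following informal discussion is not used in the proofs. As in~\cite{BMM,BHLM}, we store $d$ bits in each of about $W/2$ weights. The input selects one weight $u$ and one index $j$, and a decoder shared by all the weights returns the $j$th bit of $u$. This gives VC dimension about $Wd/2$. A decoder of fixed depth made of thresholds cuts the line into $W^{O(1)}$ intervals, so it reads only $d=O(\ln W)$ bits.

Now let $Q(z)=\prod_{l=1}^D(z+x_l)$, and suppose that $0<x_1\ll x_2\ll\dots\ll x_D$. If $x_p\ll y\ll x_{p+1}$, then the argument of $Q(ye^{\ii\theta})$ is close to $p\theta$. For $\theta=\pi/2^j$, it therefore reveals the residue of $p$ modulo $2^{j+1}$. Hence the values of $Q$ on about $\log_2D$ fixed rays give the binary digits of $p$. The cost of this decoder is governed by the length of an expression for $Q$, and not by $D$.

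For arbitrary roots the argument has no such simple form. We will see that it still depends on $\theta$ regularly enough for random rays to do the same job.

\subsubsection*{Outline of the paper}

Section~\ref{S:prelim} contains the definitions and the results which we quote. In Section~\ref{S:simul} we approximate sums of products of sparse polynomials by networks. The decoder is constructed in Section~\ref{S:signs}. It is applied to the VC dimension in Section~\ref{S:vc} and to decision boundaries in Section~\ref{S:top}.

\section{Preliminaries}\label{S:prelim}

\subsection{Networks and VC dimension}

An \emph{architecture} with $n$ inputs and $L$ hidden layers is a directed graph whose vertices are divided into layers $V_0,\dots,V_{L+1}$, with $|V_0|=n$ and $|V_{L+1}|=1$. Each edge goes from one layer to the next. The \emph{parameters} are one real weight for each edge and one real bias for each vertex outside $V_0$. The \emph{width} is the largest cardinality of $V_1,\dots,V_L$.

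Fix a continuous function $\sigma:\R\to\R$. Each vertex outside $V_0$ forms the affine combination of its incoming values given by its weights and its bias. Hidden vertices then apply $\sigma$, and the output vertex does not. A choice of the parameters thus defines a function $F:\R^n\to\R$. A finite set $S\subset\R^n$ is \emph{shattered} if each of its subsets equals $S\cap\{F>0\}$ for some choice of the parameters. The \emph{VC dimension} of the architecture is the supremum of the cardinalities of shattered sets.

\begin{lem}[Sauer--Shelah, see {\cite[Chapter 3]{AB}}]\label{lem:sauer}
Let $1\le d\le m$. If a subset of $\{\pm1\}^m$ has more than $(em/d)^d$ elements, then its projection to some $d$ coordinates is the whole of $\{\pm1\}^d$.
\end{lem}

\subsection{Limits of networks}

\begin{de}\label{de:adm}
A continuous function $\sigma$ is \emph{admissible} if $u\mapsto e^u$ is a locally uniform limit of functions $u\mapsto a\,\sigma(bu+b')+a'$ with $a,a',b,b'\in\R$.
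\end{de}

\begin{ex}
For the standard sigmoid, softplus and SiLU, the ratio $\sigma(u-M)/\sigma(-M)$ tends to $e^u$ as $M\to+\infty$. For GELU the same holds for $\sigma(u/M-M)/\sigma(-M)$. The function $\tanh$ is obtained from the sigmoid by affine changes of variables, and ELU equals $e^u-1$ for $u<0$. All these functions are thus admissible.
\end{ex}

From now on $\sigma$ is admissible. Consider the maps
\[
A_\ell\circ\sigma\circ A_{\ell-1}\circ\dots\circ\sigma\circ A_0,
\]
where the $A_i$ are affine, the $\ell$ intermediate spaces are equal to $\R^w$, and $\sigma$ acts on each coordinate. We denote by $\Net(\ell,w)$ the set of their locally uniform limits, with source and target of any dimension.

\begin{lem}\label{lem:closure}
The following properties hold.
\begin{enumerate}
\item The set $\Net(\ell,w)$ increases with $w$. It is closed under locally uniform limits and under composition with affine maps on either side.
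\item If $\phi\in\Net(\ell,w)$ and $\psi\in\Net(\ell',w)$ can be composed, then $\psi\circ\phi\in\Net(\ell+\ell',w)$.
\item If $\phi\in\Net(\ell,w)$ and $\psi\in\Net(\ell,w')$ have the same source, then $(\phi,\psi)\in\Net(\ell,w+w')$.
\item The exponential and the identity of $\R$ belong to $\Net(1,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Locally uniform convergence is metrizable, so $\Net(\ell,w)$ is closed. The remaining assertions in (1)--(3) are clear for networks. They pass to the limit because composition of continuous maps between Euclidean spaces is continuous for this convergence. Finally, (4) follows from admissibility and from $(e^{\varepsilon u}-1)/\varepsilon\to u$ as $\varepsilon\to0$.
\end{proof}

\subsection{Sums of products of sparse polynomials}

\begin{de}
A polynomial $P\in\R[X]$ has \emph{size at most $s$} if
\begin{equation}\label{eq:sps}
P=\sum_{i=1}^k\prod_{j=1}^r f_{ij},
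\end{equation}
where each $f_{ij}\in\R[X]$ has at most $t$ monomials, and $k,r,t$ are positive integers with $krt\le s$.
\end{de}

The real $\tau$-conjecture~\cite{Koi} predicted that such a polynomial, if nonzero, has $s^{O(1)}$ real roots. It fails in the following strong form.

\begin{theo}[{\cite[Corollary 5.2]{Tau}}]\label{thm:tau}
For every large enough integer $\nu$, there is a polynomial of degree $2^\nu-1$ with $2^\nu-1$ distinct positive roots which has a representation~\eqref{eq:sps} over $\mathbb Q$ with $\ln(krt)=O(\nu/(\ln\nu)^{1/4})$.
\end{theo}

\begin{cor}\label{cor:tau}
There is $c_0>0$ with the following property. For $W$ large enough, there is a polynomial of size at most $W^{1/20}$, all of whose complex roots are real and positive, and whose degree $D$ satisfies
\[
c_0\ln W\,(\ln\ln W)^{1/4}\ \le\ \ln D\ \le\ (\ln W)^2 .
\]
\end{cor}

\begin{proof}
Let $C$ be the constant implied in Theorem~\ref{thm:tau}, and take $\nu=\lfloor \ln W\,(\ln\ln W)^{1/4}/(20C)\rfloor$. For $W$ large we have $\nu\ge\ln W$, so $C\nu/(\ln\nu)^{1/4}\le(\ln W)/20$.
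\end{proof}

We will need to evaluate $P$ along complex rays. The next lemma is a standard interpolation argument, which was used in this setting by Hrube\v{s}~\cite{Hru}.

\begin{lem}\label{lem:real}
Let $P$ have size at most $s$, and let $\lambda,\omega\in\C$. Then the real polynomial $y\mapsto\re(\lambda P(\omega y))$ has size at most $2s^2$.
\end{lem}

\begin{proof}
Write $f_{ij}(\omega y)=p_{ij}(y)+\ii q_{ij}(y)$, where $p_{ij}$ and $q_{ij}$ are real polynomials supported on the monomials of $f_{ij}$. By Lagrange interpolation, there are $\mu_0,\dots,\mu_r\in\C$ such that $H(\ii)=\sum_{\tau=0}^r\mu_\tau H(\tau)$ for every polynomial $H$ of degree at most $r$. Apply this to $H(\tau)=\prod_j(p_{ij}+\tau q_{ij})$. For real $y$ we get
\[
\re(\lambda P(\omega y))=\sum_{i=1}^k\sum_{\tau=0}^r\re(\lambda\mu_\tau)\prod_{j=1}^r\big(p_{ij}(y)+\tau q_{ij}(y)\big).
\]
The scalars can be absorbed in the first factors, so the size is at most $k(r+1)rt\le2s^2$.
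\end{proof}

\section{Sparse products as limits of networks}\label{S:simul}

The number $r$ of factors in~\eqref{eq:sps} is unbounded, and the factors change sign. We multiply them in two layers by combining a truncated logarithm with interpolation. Both devices are classical for arithmetic circuits of small depth, see~\cite{SW}.

\begin{prop}\label{prop:simul}
If $G\in\R[X]$ has size at most $s$, then the function $(u,\xi)\mapsto e^\xi G(e^u)$ belongs to $\Net(3,2s^2)$.
\end{prop}

\begin{proof}
Write $G$ as in~\eqref{eq:sps}. For $\varepsilon>0$ and $\lambda=0,\dots,r$, set
\[
E_{ij}(u)=e^{\varepsilon f_{ij}(e^u)}-1,
\qquad
\Lambda_{i\lambda}(u)=\sum_{j=1}^r\sum_{m=1}^r\frac{(-1)^{m-1}}{m}\big(\lambda E_{ij}(u)\big)^m,
\]
and define
\[
N_\varepsilon(u,\xi)=\frac1{r!\,\varepsilon^r}\sum_{i=1}^k\sum_{\lambda=0}^r(-1)^{r-\lambda}\binom r\lambda\, e^{\xi+\Lambda_{i\lambda}(u)} .
\]

Let us check that $N_\varepsilon\in\Net(3,2s^2)$. A first layer computes $e^{au}$ for each of the at most $krt$ exponents $a$ of the $f_{ij}$. A second layer computes the $kr^2$ functions $e^{m\varepsilon f_{ij}(e^u)}$ with $1\le m\le r$. These two layers also carry $\xi$ along. Each $\Lambda_{i\lambda}$ is an affine combination of the outputs of the second layer, so a third layer computes the $k(r+1)$ functions $e^{\xi+\Lambda_{i\lambda}}$. Every layer consists of at most $2s^2$ exponentials and identities, and Lemma~\ref{lem:closure} applies.

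Now let $\varepsilon\to0$, with $u$ in a compact set. We have $E_{ij}=\varepsilon f_{ij}(e^u)+O(\varepsilon^2)$. The inner sum in $\Lambda_{i\lambda}$ is therefore $\ln(1+\lambda E_{ij})+O(\varepsilon^{r+1})$, and
\[
e^{\Lambda_{i\lambda}}=\prod_{j=1}^r(1+\lambda E_{ij})+O(\varepsilon^{r+1}).
\]
The product is a polynomial in $\lambda$ of degree at most $r$, in which $\lambda^r$ has coefficient $\prod_jE_{ij}$. Its $r$th finite difference is thus
\[
r!\prod_{j=1}^rE_{ij}=r!\,\varepsilon^r\prod_{j=1}^rf_{ij}(e^u)+O(\varepsilon^{r+1}).
\]
Hence $N_\varepsilon(u,\xi)=e^\xi\big(G(e^u)+O(\varepsilon)\big)$, and we conclude by Lemma~\ref{lem:closure}(1).
\end{proof}

\section{Sign patterns from real-rooted polynomials}\label{S:signs}

In this section $P$ is a real polynomial of degree $D$ and size at most $s$, all of whose roots $x_1,\dots,x_D$ are real and positive. We assume that $D$ exceeds a suitable absolute constant, and we put
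\[
d=\left\lceil\frac{\ln D}{12}\right\rceil .
\]

\subsection{The argument along a ray}

The polynomial $Q(z)=\prod_l(z+x_l)$ is a scalar multiple of $P(-z)$, so it has size at most $s$. For $y>0$ and $0\le\theta\le\pi/2$, set
\[
\Phi(y,\theta)=\sum_{l=1}^D\arg(ye^{\ii\theta}+x_l),
\]
with each argument taken in $[0,\pi/2]$. Then $Q(ye^{\ii\theta})$ is a positive multiple of $e^{\ii\Phi(y,\theta)}$. Differentiation gives
\begin{equation}\label{eq:dphi}
y\,\frac{\partial\Phi}{\partial y}(y,\theta)=\sum_{l=1}^D\frac{\sin\theta}{\kappa_l(y)+2\cos\theta},
\qquad\text{where }\ \kappa_l(y)=\frac y{x_l}+\frac{x_l}y\ge2 .
\end{equation}
In particular, $\Phi(\cdot,\pi/2)$ has positive derivative and increases from $0$ to $D\pi/2$. Let $M=\lfloor(D-1)/2\rfloor$, and define $0<y_1<\dots<y_M$ by
\[
\Phi(y_p,\pi/2)=p\pi .
\]
Each $y_p$ is a simple root of the real polynomial
\[
G_0(y)=\im Q(\ii y).
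\]

The next lemma says that a random ray separates any two of these points with a probability which is bounded below independently of $P$.

\begin{lem}\label{lem:sep}
Choose $\theta\in[0,\pi/3]$ and $\psi\in[0,2\pi]$ independently and uniformly, and put $G(y)=\re\big(e^{\ii\psi}Q(ye^{\ii\theta})\big)$. For $1\le p<q\le M$, the probability that $G(y_p)G(y_q)<0$ is greater than $1/32$.
\end{lem}

\begin{proof}
Let $\Delta(\theta)=\Phi(y_q,\theta)-\Phi(y_p,\theta)$ and $\delta=\Delta(\pi/2)$. We have $\Delta(0)=0$ and $\delta=(q-p)\pi\ge\pi$. By~\eqref{eq:dphi},
\[
\delta=\sum_l\int_{y_p}^{y_q}\frac1{\kappa_l}\,\frac{dy}y,
\qquad
\Delta'(\theta)=\sum_l\int_{y_p}^{y_q}\frac{\kappa_l\cos\theta+2}{(\kappa_l+2\cos\theta)^2}\,\frac{dy}y .
\]
For $\kappa\ge2$ and $0\le\theta\le\pi/3$ we have
\[
\frac1{4\kappa}\le\frac{\kappa/2+2}{(\kappa+2)^2}\le\frac{\kappa\cos\theta+2}{(\kappa+2\cos\theta)^2}\le\frac{\kappa+2}{(\kappa+1)^2}\le\frac1\kappa .
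\]
It follows that
\begin{equation}\label{eq:slope}
\delta/4\le\Delta'(\theta)\le\delta\qquad\text{for }0\le\theta\le\pi/3 .
\end{equation}

Write $\|\tau\|$ for the distance from $\tau$ to $2\pi\mathbb Z$. The sign of $G(y)$ is that of $\cos(\psi+\Phi(y,\theta))$. For fixed $\theta$, the signs at $y_p$ and $y_q$ are thus opposite with probability $\|\Delta(\theta)\|/\pi$. Put $S=\Delta(\pi/3)$. By the upper bound in~\eqref{eq:slope}, the total probability is
\[
\frac3{\pi^2}\int_0^{\pi/3}\|\Delta(\theta)\|\,d\theta\ \ge\ \frac3{\pi^2\delta}\int_0^S\|\tau\|\,d\tau .
\]
By the lower bound in~\eqref{eq:slope}, we have $S\ge\pi\delta/12\ge\pi^2/12>4/5$. The last integral equals $S^2/2$ if $S\le\pi$, and it is at least $\lfloor S/\pi\rfloor\,\pi^2/2\ge\pi S/4$ otherwise. In both cases it is at least $2S/5$. So the probability is at least
\[
\frac3{\pi^2\delta}\cdot\frac25\cdot\frac{\pi\delta}{12}=\frac1{10\pi}>\frac1{32}.\qedhere
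\]
\end{proof}

\begin{prop}\label{prop:bits}
There are real polynomials $G_0,G_1,\dots,G_d$ of size at most $2s^2$ with the following property. For every $v\in\{\pm1\}^d$, the polynomial $G_0$ has a simple positive root $y$ such that $\sign G_j(y)=v_j$ for $j=1,\dots,d$.
\end{prop}

\begin{proof}
Take $m=\lceil64\ln M\rceil$ independent copies of the random polynomial of Lemma~\ref{lem:sep}. Almost surely none of them vanishes at any $y_p$, so they attach to each $y_p$ a vector of $\{\pm1\}^m$. The probability that two of these $M$ vectors coincide is at most
\[
\binom M2\left(1-\frac1{32}\right)^m\le\binom M2e^{-m/32}<\frac12 .
\]
We fix an outcome for which they are all distinct.

For $D$ large we have $d\le(\ln M)/10$ and $m\le65\ln M$. The function $x\mapsto(em/x)^x$ increases on $(0,m]$, and $\ln(650e)<8$. Hence
\[
(em/d)^d\le(650e)^{(\ln M)/10}<M .
\]
By Lemma~\ref{lem:sauer}, some $d$ of our polynomials take all sign patterns on $\{y_1,\dots,y_M\}$. Call them $G_1,\dots,G_d$. The bound for the sizes, including that of $G_0$, is given by Lemma~\ref{lem:real}.
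\end{proof}

\subsection{The decoder}

Each sign pattern occurs at a simple root of the same polynomial $G_0$. This allows us to magnify a neighbourhood of that root and to read $d$ more bits. We write $T^b$ for the $b$th iterate of a map $T$.

\begin{prop}\label{prop:decoder}
Let $g_j(u)=G_j(e^u)$ for $0\le j\le d$. There is $K>0$ such that the map $T=Kg_0$ has the following property. For every $B\ge1$ and every sequence $\mathbf v=(v^1,\dots,v^B)$ of elements of $\{\pm1\}^d$, there is a compact interval $I_{\mathbf v}$ such that
\begin{enumerate}
\item $\sign g_j(T^{b-1}(u))=v^b_j$ for all $u\in I_{\mathbf v}$, $1\le b\le B$ and $1\le j\le d$,
\item $T^B(I_{\mathbf v})$ contains $[-1,1]$.
\end{enumerate}
For fixed $B$, these $2^{dB}$ intervals are pairwise disjoint. Moreover, all the fibres of $T$ are finite.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:bits}, for each $v\in\{\pm1\}^d$ there is a compact interval $I_v$ on which $\sign g_j=v_j$ for $1\le j\le d$, and on which $g_0$ takes both positive and negative values. Choose $K$ so large that each interval $T(I_v)$ contains $[-1,1]$ and all the $I_{v'}$. This settles the case $B=1$.

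For $B>1$, let $J$ be the interval attached by induction to $(v^2,\dots,v^B)$, which we may take inside $I_{v^2}$. Since $T$ is continuous and $T(I_{v^1})\supset J$, there is a compact interval $I_{\mathbf v}\subset I_{v^1}$ with $T(I_{\mathbf v})=J$. It satisfies (1) and (2). Disjointness follows from (1). The fibres of $T$ are finite because $G_0$ is a nonconstant polynomial.
\end{proof}

\section{Bounds for the VC dimension}\label{S:vc}

\subsection{From real-rooted polynomials to shattered sets}

\begin{prop}\label{prop:transfer}
There are absolute constants $W_0$ and $D_0$ with the following property. Let $\sigma$ be admissible, let $W\ge W_0$ and let $4\le L\le W^{1/4}$. Assume that some polynomial of size at most $W^{1/20}$ has only real positive roots, and that its degree $D$ satisfies $D\ge D_0$ and $\ln D\le W^{1/25}$. Then
\[
\VC_\sigma(W,L)\ \ge\ \frac1{144}\,WL\ln D,
\]
and the shattered set can be taken to consist of Boolean vectors.
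\end{prop}

\begin{proof}
Let $s=\lfloor W^{1/20}\rfloor$, and let $d$, $g_j$ and $T$ be as in Section~\ref{S:signs}. Put
\[
A=\lceil W/2\rceil,\qquad B=\lfloor(L-1)/3\rfloor\ge L/6,\qquad w=8(d+1)s^4+B+d+1 .
\]
Since $1/25+1/5<1/4$ and $B\le W^{1/4}/3$, we have $w\le W^{1/4}$ for $W$ large.

\emph{The architecture.} The input is $(\alpha,\beta,\eta)\in\R^A\times\R^B\times\R^d$. The first hidden layer has one unit connected to all the coordinates of $\alpha$, and one unit for each coordinate of $\beta$ and of $\eta$. It is followed by $3B$ fully connected hidden layers of width $w$, and then by the output. There are $3B+1\le L$ hidden layers. The number of parameters is at most
\[
A+2w+(3B+1)\,w(w+1)\le A+O(W^{3/4}),
\]
which is at most $W$ for $W$ large. We show that this architecture shatters the $ABd$ triples $(e_a,e_b,e_j)$ of standard basis vectors. As $ABd\ge WL\ln D/144$, this proves the proposition.

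\emph{The limit function.} For $R>0$ and $1\le b\le B$, consider the self-map of $\R^2\times\R^B\times\R^d$ given by
\[
\Psi_b(u,z,\beta,\eta)=\Big(T(u),\ \ z+\sum_{j=1}^de^{R(\beta_b+\eta_j-2)}g_j(u),\ \ \beta,\ \ \eta\Big).
\]
The polynomials $G_j$ have size at most $2s^2$. By Proposition~\ref{prop:simul}, the map $T$ and each of the $d$ summands belong to $\Net(3,8s^4)$. Carrying $z$, $\beta$ and $\eta$ takes $1+B+d$ more units in each layer. Hence $\Psi_b\in\Net(3,w)$. The second coordinate of $\Psi_B\circ\dots\circ\Psi_1(u,0,\beta,\eta)$ is
\[
Z_R(u,\beta,\eta)=\sum_{b=1}^B\sum_{j=1}^de^{R(\beta_b+\eta_j-2)}g_j\big(T^{b-1}(u)\big),
\]
so $Z_R\in\Net(3B,w)$. For fixed $u$, we have
\begin{equation}\label{eq:select}
\lim_{R\to+\infty}Z_R(u,e_b,e_j)=g_j\big(T^{b-1}(u)\big).
\end{equation}

\emph{Shattering.} Let a sign $v_{abj}$ be prescribed for each triple. By Proposition~\ref{prop:decoder}, for each $a$ there is $u_a\in\R$ such that $\sign g_j(T^{b-1}(u_a))=v_{abj}$ for all $b$ and $j$. By~\eqref{eq:select}, for $R$ large the function
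\[
(\alpha,\beta,\eta)\longmapsto Z_R\Big(\sum_{a=1}^Au_a\alpha_a,\ \beta,\ \eta\Big)
\]
has the prescribed nonzero sign at every triple. It remains to see that it is a locally uniform limit of functions computed by our architecture. By Lemma~\ref{lem:closure}(4), the first hidden layer, followed by an affine map, approximates $(\sum_au_a\alpha_a,\beta,\eta)$. This affine map is absorbed in the parameters of the second hidden layer, and the fully connected part approximates $Z_R$. There are finitely many triples, so a close enough approximation has the prescribed signs.
\end{proof}

\subsection{The lower bound}

\begin{theo}\label{thm:vc}
There is an absolute constant $c>0$ such that, for every admissible $\sigma$, every large enough $W$ and every $L$ with $4\le L\le W^{1/4}$, we have
\[
\VC_\sigma(W,L)\ \ge\ c\,WL\,\ln W\,(\ln\ln W)^{1/4}.
\]
This remains true if the inputs are restricted to Boolean vectors.
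\end{theo}

\begin{proof}
Apply Proposition~\ref{prop:transfer} to the polynomial of Corollary~\ref{cor:tau}, and take $c=c_0/144$.
\end{proof}

\begin{rem}
Some hypothesis on $\sigma$ is necessary. By the upper bound of~\cite{BMM} recalled in the introduction, the conclusion fails at fixed depth for every piecewise polynomial activation.
\end{rem}

\subsection{An obstacle to upper bounds}

We refer to~\cite{Bur} for Valiant's classes $\mathrm{VP}$ and $\mathrm{VNP}$. The passage from the assumption $\mathrm{VP}=\mathrm{VNP}$ to a short expression~\eqref{eq:sps} in the next proof follows Koiran~\cite{Koi}. Polynomials with strongly log-concave coefficients were used for this purpose in~\cite{GKT}.

\begin{theo}\label{thm:vp}
Assume that $\mathrm{VP}=\mathrm{VNP}$ over $\R$. Then there is $c>0$ such that, for every admissible $\sigma$ and every large enough $W$,
\[
\VC_\sigma(W,4)\ \ge\ c\,W\left(\frac{\ln W}{\ln\ln W}\right)^2 .
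\]
\end{theo}

\begin{proof}
Let $P_\nu(X)=\sum_{i=0}^{2^\nu-1}4^{-i^2}(-X)^i$. For $0\le p<2^\nu$ we have
\[
P_\nu(16^p)=4^{p^2}\sum_i(-1)^i\,4^{-(i-p)^2}.
\]
This number has the sign $(-1)^p$, since $2\sum_{j\ge1}4^{-j^2}<1$. So all the $2^\nu-1$ roots of $P_\nu$ are real and positive.

Writing $i=\sum_{j=0}^{\nu-1}b_j2^j$ in binary, we see that $P_\nu$ is obtained by the substitution $z_j=(-X)^{2^j}$ from the polynomial
\[
H_\nu(z)=\sum_{b\in\{0,1\}^\nu}\ \prod_{j,l=0}^{\nu-1}\Big(1+\big(4^{-2^{j+l}}-1\big)b_jb_l\Big)\prod_{j=0}^{\nu-1}\big(1+(z_j-1)b_j\big).
\]
This formula shows that the family $(H_\nu)$ lies in $\mathrm{VNP}$. By assumption, $H_\nu$ has a circuit of size $\nu^{O(1)}$.

We now use the reduction to depth four, due to Agrawal and Vinay and to Koiran, in the form proved by Tavenas~\cite{Tav}. It says that a polynomial of degree $\nu$ in $\nu$ variables with a circuit of size $\nu^{O(1)}$ is a sum of $k$ products of $r$ polynomials with at most $t$ monomials each, where $\ln(krt)=O(\sqrt\nu\ln\nu)$. Hence $P_\nu$ has size $e^{O(\sqrt\nu\ln\nu)}$. This is at most $W^{1/20}$ if $\nu=\lfloor c'(\ln W/\ln\ln W)^2\rfloor$ with $c'>0$ small enough. It remains to apply Proposition~\ref{prop:transfer} with $L=4$.
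\end{proof}

\section{Bounds for the number of connected components of decision boundaries}\label{S:top}

In this section $\sigma$ is the standard sigmoid.

\begin{theo}\label{thm:top}
There is an absolute constant $c>0$ with the following property. Let $n\ge1$ and $L\ge4$, let $w$ be large enough in terms of $n$, and put $N=w^{cL(\ln\ln w)^{1/4}}$. There is a sigmoid network $F:\R^n\to\R$ with at most $L$ hidden layers and width at most $w$, whose first-layer weight vectors are $\pm e_1,\dots,\pm e_n$, such that $V=F^{-1}(0)$ satisfies the following.
\begin{enumerate}
\item The gradient of $F$ does not vanish on $V$. The set $V$ lies in $[-1,1]^n$ and is a disjoint union of at least $N$ smooth spheres.
\item Every fibre of the Gauss map $\nabla F/|\nabla F|:V\to S^{n-1}$ has at least $N$ points.
\item For all small enough $\varepsilon>0$, the set of points within distance $\varepsilon$ of $V$ has volume at least $c_nN\varepsilon$, where $c_n>0$ depends only on $n$.
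\end{enumerate}
\end{theo}

\begin{proof}
We start with the first layer. Set
\[
h(x)=\sigma(x-1)+\sigma(-x-1)-2\sigma(-1),\qquad \rho(x_1,\dots,x_n)=\sum_{i=1}^nh(x_i).
\]
The function $h$ is even and vanishes at $0$. Since $\sigma'$ is even and decreases on $[0,+\infty)$, we have $h'(x)=\sigma'(x-1)-\sigma'(x+1)>0$ for $x>0$. Moreover $h<1$. Thus $\rho$ takes its values in $[0,n]$ and has a positive radial derivative away from the origin.

Let $J$ be the open interval $(h(1)/2,h(1))$, and define $\delta>0$ by $nh(\delta)=h(1)/2$. We have $\rho\le h(1)/2$ on $[-\delta,\delta]^n$ and $\rho\ge h(1)$ outside $(-1,1)^n$. For $\gamma\in J$, the level set $\rho^{-1}(\gamma)$ is therefore a smooth star-shaped sphere which lies in $[-1,1]^n$ and surrounds $[-\delta,\delta]^n$.

Next, take the polynomial of Corollary~\ref{cor:tau} with $W=w$. Let $T$ be the map of Proposition~\ref{prop:decoder}, and let $B=\lfloor(L-1)/3\rfloor$. Then $2^{dB}\ge N$ for a suitable absolute constant $c$. Since $8w^{1/5}\le w$, Proposition~\ref{prop:simul} gives $T^B\in\Net(3B,w)$. The map $T^B$ has finitely many zeros. So there is an affine bijection $\phi$ of $\R$ such that $\phi(J)$ contains these zeros and all the intervals $I_{\mathbf v}$.

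The function $T^B\circ\phi$ does not vanish on the compact set $[0,n]\setminus J$. It takes both values $1$ and $-1$ on each of $2^{dB}$ disjoint subintervals of $J$. Let $\psi$ be a sigmoid network with $3B$ hidden layers of width $w$ which is close enough to $T^B\circ\phi$ on $[0,n]$. Then $\psi$ has no zero in $[0,n]\setminus J$ and at least $N$ zeros in $J$. By Sard's theorem, after a small change of the output bias, all its zeros are simple. In particular, only finitely many of them lie in $[0,n]$.

Put $F=\psi\circ\rho$. This is a network with $3B+1\le L$ hidden layers, the first of which has $2n\le w$ units. Its zero set is the union of the spheres $\rho^{-1}(\gamma)$ over the zeros $\gamma\in J$ of $\psi$. On such a sphere $\nabla F=\psi'(\gamma)\nabla\rho\neq0$, which proves (1). On each sphere, $\nabla F/|\nabla F|$ is the outward unit normal or its opposite. Maximizing a linear form over the sphere shows that every direction is attained, which proves (2).

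Finally, for $\varepsilon$ small the $\varepsilon$-neighbourhoods of the spheres are disjoint. Each line $\{x'\}\times\R$ with $x'\in[-\delta,\delta]^{n-1}$ meets every sphere, so it meets each neighbourhood in a set of length at least $2\varepsilon$. Integrating over $x'$ gives (3) with $c_n=2(2\delta)^{n-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Anthony and P.~L.~Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.

\bibitem{BHLM} P.~L.~Bartlett, N.~Harvey, C.~Liaw and A.~Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{J. Mach. Learn. Res.} 20, 2019.

\bibitem{BMM} P.~L.~Bartlett, V.~Maiorov and R.~Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Comput.} 10, 1998.

\bibitem{BW} P.~L.~Bartlett and R.~C.~Williamson. The VC dimension and pseudodimension of two-layer neural networks with discrete inputs. \emph{Neural Comput.} 8, 1996.

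\bibitem{BH} E.~B.~Baum and D.~Haussler. What size net gives valid generalization? \emph{Neural Comput.} 1, 1989.

\bibitem{BS} M.~Bianchini and F.~Scarselli. On the complexity of neural network classifiers: a comparison between shallow and deep architectures. \emph{IEEE Trans. Neural Netw. Learn. Syst.} 25, 2014.

\bibitem{Bur} P.~B\"urgisser. \emph{Completeness and Reduction in Algebraic Complexity Theory}. Springer, 2000.

\bibitem{GKT} I.~Garc\'ia-Marco, P.~Koiran and S.~Tavenas. Log-concavity and lower bounds for arithmetic circuits. In \emph{Mathematical Foundations of Computer Science}, 2015.

\bibitem{Hru} P.~Hrube\v{s}. On the real $\tau$-conjecture and the distribution of complex roots. \emph{Theory Comput.} 9, 2013.

\bibitem{KM} M.~Karpinski and A.~Macintyre. Polynomial bounds for VC dimension of sigmoidal and general Pfaffian neural networks. \emph{J. Comput. System Sci.} 54, 1997.

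\bibitem{Kho} A.~G.~Khovanski{\u\i}. \emph{Fewnomials}. American Mathematical Society, 1991.

\bibitem{Koi} P.~Koiran. Shallow circuits with high-powered inputs. In \emph{Innovations in Computer Science}, 2011.

\bibitem{KS} P.~Koiran and E.~D.~Sontag. Neural networks with quadratic VC dimension. \emph{J. Comput. System Sci.} 54, 1997.

\bibitem{LL} P.~Lezeau and M.~Lotz. Tubular neighbourhoods of Pfaffian sets and applications to neural networks. Preprint, arXiv:2607.08370.

\bibitem{Maa} W.~Maass. Neural nets with superlinear VC-dimension. \emph{Neural Comput.} 6, 1994.

\bibitem{MS} A.~Macintyre and E.~D.~Sontag. Finiteness results for sigmoidal ``neural'' networks. In \emph{ACM Symposium on Theory of Computing}, 1993.

\bibitem{Sak} A.~Sakurai. Tighter bounds of the VC-dimension of three-layer networks. In \emph{World Congress on Neural Networks}, 1993.

\bibitem{SW} A.~Shpilka and A.~Wigderson. Depth-3 arithmetic circuits over fields of characteristic zero. \emph{Comput. Complexity} 10, 2001.

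\bibitem{Tav} S.~Tavenas. Improved bounds for reduction to depth 4 and depth 3. \emph{Inform. and Comput.} 240, 2015.

\bibitem{Tau} \emph{A disproof of the $\tau$-conjecture for Newton polygons}. Preprint, arXiv:2612.49731.

\end{thebibliography}

\end{document}
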